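# Exact Threshold, Noise and Avalanches for a Dilute Driven Wigner Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the plastic depinning of overdamped Coulomb charges driven over parabolic pinning sites in the limit of low density and vanishing temperature. Without truncating the Coulomb force or assuming that collisions are independent, we prove that the site occupations converge to a solvable Markov process. A moving charge can dislodge a pinned one only when the drive exceeds half the pinning force, and for small sites we obtain the cross section in closed form. This gives the threshold as a function of filling, a velocity-force curve with a linear onset and a square root cusp, hysteretic switching, and a noise spectrum that peaks just above threshold. A smooth distribution of pinning strengths produces $1/f$ noise of known amplitude without thermal activation. These steady state results are obtained by taking the dilute limit before the limit of many charges. For samples much larger than the mean free path, we obtain the stability threshold of the pinned state and the full avalanche size distribution, whose exponent is $3/2$.

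## I. Introduction

Repulsive particles driven over strong quenched disorder usually depin plastically, with some particles flowing past others that remain trapped. This occurs for superconducting vortices, colloids, skyrmions and Wigner crystals [1]. Experiments on electron solids find two conduction thresholds with a noise peak between them [2,3], several moving phases [4], and hysteresis [5]. The interpretation of these data rests largely on phenomenology [3] and simulations.

Reichhardt and Reichhardt [6] simulated Coulomb charges among random parabolic traps. For strong pinning they observed a threshold that falls with filling, filamentary flow with switching, and a cusp leading to linear conduction. They also found a noise peak, a $1/f^{0.75}$ spectrum crossing over to $1/f^2$, and avalanches with a fitted exponent near $1.6$. Later simulations added thermal fluctuations [7].

Analytic work on plastic flow starts from reduced models, such as lattice overflow rules [8,9] or viscously coupled layers [10]. The closest ideas to ours come from two other fields. In neutron star physics, knock-on unpinning has been proposed as the cause of vortex avalanches [11], and repinning cross sections have been computed under the assumption of uncorrelated encounters [12]. In semiconductors, the competition between capture and impact ionization is described by rate equations [13].

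Here we derive such a kinetic description from the equations of motion of Ref. [6], compute its rates, and solve it. The limit is of the low density type familiar from the Lorentz gas [14], but the scatterers can be set in motion and all charges interact at long range. To our knowledge, a plastic depinning transition has not previously been derived from interacting particle dynamics in the continuum. In this limit, the numerical findings on the threshold, the cusp, the broad band noise and the avalanches are replaced by formulas with no adjustable parameters.

## II. Model and System

We place $N$ charges and $N_p$ pinning sites in a periodic $L\times L$ box. The filling is $\nu=N/N_p$ and the site density is $a^{-2}$. With the charge and damping set to one,

$$d\mathbf r_i=\Big[F\hat{\mathbf x}+\sum_{j\ne i}\mathbf f(\mathbf r_i-\mathbf r_j)+\sum_k\mathbf g_k(\mathbf r_i-\mathbf R_k)\Big]dt+\sqrt{2T}\,d\mathbf W_i .\tag{1}$$

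Here $F>0$ is the drive and the $\mathbf W_i$ are independent Brownian motions. The periodic Coulomb force $\mathbf f$ is odd and equals $\mathbf r/r^3+O(L^{-2})$ in terms of the nearest image. The pinning force is $\mathbf g_k(\mathbf u)=-F_k\mathbf u/r_p$ for $u<r_p$ and zero otherwise. For $T=0$ and $F_k=F_p$, this is the model of Ref. [6].

The strengths $F_k$ take finitely many values, none equal to $F$ or $2F$. We assume $4r_p<(2/F_k)^{1/2}$, which prevents double occupation.

The dilute limit is $a\to\infty$ at fixed $F$, $F_k$ and $r_p$, with $T=(\ln a)^{-2}$. This temperature is too low to activate a charge out of a site, but it stops charges from retracing earlier trajectories. We treat two geometries.

* **Geometry A.** $N$ and $N_p$ are fixed, and the $\mathbf R_k/L$ are arbitrary distinct points. The drive has slope $(1+\sqrt5)/2$ relative to the box edges, so free trajectories do not close.
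* **Geometry B.** $L=a^\kappa$ with any $\kappa>2$, so the box is much larger than the mean free path, which is of order $a^2$. The sites are Poisson points, with the vanishing fraction that have a neighbor within $a/\ln a$ removed. Strengths and initial occupations are drawn independently from site to site. The initial number of mobile charges is fixed, and the drive direction is arbitrary.

Initially each charge either rests alone in a site with $F_k>F$, or is mobile and at least $a^{0.95}$ from every site. Let $\eta_k\in\{0,1\}$ be the occupation of site $k$, updated after each collision. The number of mobile charges is $m=N-\sum_k\eta_k$.

**Main result.** *On bounded intervals of $t/a^2$, the occupations converge in distribution to the Markov process with rates*

$$\eta_k:0\to1\ \text{ at rate }\ \frac{mFc_k}{L^2},\qquad \eta_k:1\to0\ \text{ at rate }\ \frac{mFs_k}{L^2}.\tag{2}$$

*In geometry B the statement applies to $m$, with the rates summed over sites. The total displacement of the mobile charges is $F\int m\,dt+o(a^2)$. The capture cross section is $c_k=2r_p$ for $F_k>F$, while sites with $F_k<F$ stay empty. The release cross section $s_k$ is finite and vanishes for $F_k>2F$. For $F<F_k<2F$ it tends, as $r_p\to0$, to*

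$$s_0(F,F_k)=\frac{2}{\sqrt F}\left(\frac{3q+2}{3z_*}-\frac{5z_*}{3}-2\right)^{1/2},\tag{3}$$

*where*

$$q=\frac{F_k^2}{F^2}-1,\qquad z_*^2=\frac{\sqrt{(3q+2)^2+15q^2}-3q-2}{5}.$$

At finite $r_p$, $s_k$ is defined by the two-body problem of Sec. III, along a subsequence of $a$ if necessary. All of our statements hold for every such subsequence.

We write $X\lesssim Y$ for $X\le a^{o(1)}Y$, and $C$ for constants independent of $a$. A probability is *negligible* if it is smaller than every power of $1/a$. Since $e^{-C/T}$ is negligible, a union bound over integer times shows that for each fixed $\delta>0$,

$$\sqrt{2T}\,|\mathbf W_i(t)-\mathbf W_i(t')|\le\delta\,(1+|t-t'|^{1/2})\tag{4}$$

for all $i$ and all $t,t'\le a^3$, outside a negligible event. In particular, a resting charge subject to a Coulomb force $o(1)$ stays near its equilibrium point.

We use only two properties of the site positions. First, the sites and their periodic images are at least $a^{1-o(1)}$ apart. Second, consider a *class* of sites, meaning the images of one site in geometry A, or all sites of given strength and occupation in geometry B. A class of density $n_c$ has

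$$[n_c+o(a^{-2})]\,\mathcal A+O(a^{o(1)})\tag{5}$$

members in any rectangle of area $\mathcal A$ that is aligned with the drive and has sides at most $a^2$.

In geometry A, every nonzero period $(x,y)$ of the box satisfies $|xy|\ge L^2/\sqrt5$. This survives the area preserving rescaling that makes the rectangle a square. The rescaled lattice therefore has a cell of diameter $O(L)$, and the count is $\mathcal A/L^2+O(1+\sqrt{\mathcal A}/L)$.

In geometry B, counts in nonadjacent squares of side $a$ are independent and dominated by Poisson variables. Bernstein's inequality and a union bound over rectangles with integer corners give Eq. (5) with probability tending to one. Changing finitely many occupations does not affect it.

## III. Single Site Collisions

Put one site at the origin and let $R=a^{0.2}$. An *encounter* starts with a projectile at $(-R,y_0)$, where $|y_0|<R$. The occupant of the site, if there is one, is drawn from its Gaussian stationary distribution. The charges then evolve for a time $4R/F$ under the drive, the trap, the noise and their mutual force $\mathbf r/r^3$.

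The encounter is *complete* if the charges stay within $CR$ of the site and each ends either at rest in the trap or at $x>2R$. A *flip* is a change of occupation. The cross sections $c_k$ and $s_k$ are the limits of $\int P(\text{flip})\,dy_0$ for an empty and an occupied site. We evaluate them and show that $\int P(\text{incomplete})\,dy_0\to0$.

Let $b$ be the height at which a free projectile with the same noise first reaches $x=0$, and measure time from that moment. At fixed noise $b-y_0$ is constant, so we may integrate over $b$ instead of $y_0$. By Eq. (4), the Coulomb force is $O(1/(b^2+t^2))$ until the projectile comes within a bounded distance of the site. For $|b|$ larger than a constant, the encounter is therefore complete and causes no flip. Hence the cross sections are bounded.

For bounded $b$, Eq. (4) makes the paths equicontinuous as $a\to\infty$. Every limit path solves the noiseless equations, with the projectile asymptotic to $(Ft,b)$ as $t\to-\infty$. On the rim of the trap, the limiting pinning force may be any fraction of its inner value.

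An empty site with $F_k<F$ is crossed at positive speed. If $F_k>F$, the flow inside the disc contracts to an interior point, so capture occurs for $|b|<r_p$ and $c_k=2r_p$.

For an occupied site, let $\rho$ be the distance between the charges. At most one of them feels the trap when $\rho>2r_p$, so $\dot\rho\ge2/\rho^2-F_k$. It follows that

$$\rho\ge(2/F_k)^{1/2}>4r_p,\qquad f=\rho^{-2}\le F_k/2.\tag{6}$$

By symmetry we take $b>0$. While the projectile is outside the disc, its height increases and the height of the occupant remains nonpositive.

*Strong sites, $F_k>2F$.* Let $w=F_ku/r_p$ be the restoring force on the occupant. Then

$$\dot\rho\ge2f-w,\qquad (r_p/F_k)\,\dot w\le F+f-w.$$

For every small $\delta>0$, the flow points strictly into the region $f\le F+2\delta$, $w\le2F+3\delta$. Thus $f\le F$ and $w\le2F<F_k$, and the occupant never reaches the rim. The projectile has $\dot x\ge F-\rho^{-2}\ge0$ and $\dot y\ge b/\rho^3$, so it escapes downstream. The encounter is complete and $s_k=0$.

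*Weaker sites, $F<F_k<2F$.* By Eq. (6), a charge outside the disc has $\dot x\ge F-F_k/2>0$. If both charges lie in the strip $|x|\le r_p$, their heights differ by more than $2r_p$. One of them is then above or below the disc and is pushed further from it. Within a bounded time, one charge has therefore left the strip for good.

After a further bounded time, the other charge feels an external force below $F_k-2\epsilon$ whenever it is near the disc, for some fixed $\epsilon>0$. It remains to exclude lingering on the rim, and for this we return to $T>0$. By Itô's formula, $e^{\epsilon u/T}$ is a supermartingale in a thin annulus inside the rim. A charge at depth $T$ thus crosses the annulus and is captured with probability at least $1-e^{-\epsilon}-o(1)$. The noise carries a charge from the rim to this depth in a time $T$ with probability bounded below.

Each contact with the disc therefore ends in capture with probability bounded below, while a charge that avoids the disc for a fixed time has escaped. The encounter is complete with probability tending to one.

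*Small sites.* We now let $r_p\to0$ in the noiseless paths with $F<F_k<2F$. While the occupant remains at the origin, the projectile moves in the field of a fixed charge. The *load* on the occupant, meaning the drive plus the Coulomb force, changes at a bounded rate. The restoring force follows it with a lag $r_p/F_k\to0$, so the occupant stays if the load remains below $F_k$ along this orbit.

If the load exceeds $F_k$, the trap cannot balance it. The occupant leaves and, since it then has $\dot x>0$, never returns. The projectile cannot replace it because its height is at least $b$. By bounded convergence, $s_k$ tends to the measure of the set of $b$ for which the load exceeds $F_k$.

Let $\phi$ be the polar angle of the projectile and put $z=1/(F\rho^2)$. Differentiation shows that $Fy^2-2\cos\phi$ is conserved; this is the classical stream function of the Rankine half body. The orbit visits every $\phi\in(0,\pi)$ and obeys

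$$Fb^2=\frac{\sin^2\phi}{z}-2(1+\cos\phi).\tag{7}$$

The squared load is $F^2(1-2z\cos\phi+z^2)$. It exceeds $F_k^2$ when $z$ exceeds the positive root of $z^2-2z\cos\phi=q$. Eliminating $\phi$ in favor of this root, release occurs when $Fb^2<\max B$, where

$$B(z)=\frac{(z^2+2z-q)(q+2z-5z^2)}{4z^3},\qquad \left|z-\sqrt{1+q}\right|<1.$$

For $0<q<3$, $B$ rises from zero at the left endpoint and equals $-4$ at the right endpoint. Its only critical point solves $5z^4+(6q+4)z^2=3q^2$. Substituting this root into $s_0=2\sqrt{B/F}$ gives Eq. (3).

The maximum has $z_*^2<q$, so $\cos\phi<0$ there. At such an angle, the distance at which the load reaches $F_k$ grows with $F$. Equation (7) then gives $\partial s_0/\partial F>0$. Expanding at the two ends gives $\max B\simeq(3-q)^2/32$ and $\max B\simeq4/(3\sqrt3\,q)$, so that

$$s_0\simeq\frac{\sqrt2\,(2F-F_k)}{F^{3/2}}\quad(F\downarrow F_k/2),\qquad s_0\propto(F_k-F)^{-1/2}\quad(F\uparrow F_k).\tag{8}$$

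## IV. Dilute Limit Dynamics

We next prove that Eq. (1) reduces to a sequence of these encounters with the rates in Eq. (2). We stop the process after a fixed number of flips, so that $m$ is bounded. The scales used are

$$R=a^{0.2},\qquad D=a^{0.78},\qquad \tau=a^{1.55},$$

which satisfy $R\ll\sqrt\tau\ll D\ll a$.

*Free flight.* Consider a group of mobile charges subject only to the drive, the noise and their mutual forces. Let $h$ be smooth and nondecreasing, with $h(r)=r$ for $r\le1/4$ and $h$ constant for $r\ge1/2$. For $1\le\lambda\le a$, define

$$M_\lambda=\lambda\sum_{i<j}h(r_{ij}/\lambda).$$

This is an analogue of the interaction Morawetz functional used for dispersive equations. Each term has Hessian bounded below by $-C/\lambda$. The repulsion between $i$ and $j$ therefore lowers the terms containing a third charge at a rate of at most $C/(\lambda r_{ij})$. Itô's formula gives

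$$\text{drift of }M_\lambda\ \ge\sum_{r_{ij}<\lambda/4}\Big(\frac2{r_{ij}^2}+\frac{2T}{r_{ij}}\Big)-\frac C\lambda\Big(1+\sum_{i<j}\frac1{r_{ij}}\Big).\tag{9}$$

For $\lambda=1$, the drift is at least $\sum r_{ij}^{-2}-C$, while $M_1$ and its gradient are bounded. The integral of $\sum r_{ij}^{-2}$ over a time interval of length $t$ is thus at most $C(1+t)$, outside a negligible event.

Now work in the frame moving at speed $F$, and let $\Delta=C_0(1+t)^{1/2}$. Choose a smooth $\psi\ge0$ that vanishes at the starting positions, equals one at distance $\Delta$ or more from them, and varies on the scale $\Delta$. Since pair forces are equal and opposite, the drift of $\sum_i\psi(\mathbf r_i)$ is at most $C\Delta^{-2}(1+\sum r_{ij}^{-1})$. Its integral is below $1/2$ for large $C_0$, and the martingale part has quadratic variation $O(T)$.

Hence $\sum_i\psi(\mathbf r_i)<1$ outside a negligible event, and by continuity no charge moves more than $2m\Delta$. A union bound over integer times yields

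$$|\mathbf r_i(t)-\mathbf r_i(t')-F(t-t')\hat{\mathbf x}|\le C(1+|t-t'|^{1/2}),\qquad |t-t'|\le2\tau.\tag{10}$$

*Passes.* We unfold the periodic box onto the plane. A charge makes a *pass* at a site if it first reaches the line a distance $R$ upstream of that site with transverse offset below $R$. Otherwise Eq. (10) keeps it at least $R/2$ from the site.

Consider a site at relative position $(x,y)$, at least $a^{0.95}$ away. By Eq. (10), a pass requires $|y|\le C\sqrt x$ and occurs in a fixed time interval of length $C\sqrt x$. The charge must then be within $CR$ of the site at one of $C\sqrt x/R$ equally spaced times.

The center of mass of the group is a Brownian motion with drift, independent of the relative coordinates. The position of each charge therefore has probability density at most $m/(4\pi Tt)$, however strongly the charges interact. The pass probability is thus $\lesssim R/\sqrt x$.

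By Eq. (5), the number of relevant sites with $X\le x\le2X$ is $\lesssim1+X^{3/2}/a^2$. Summing over dyadic $X$ gives

$$E[\text{number of passes in time }2\tau]\lesssim R\,(a^{-0.475}+\tau/a^2)\lesssim a^{-0.25}.\tag{11}$$

*One time window.* We divide the true dynamics into windows. Each lasts for a time $\tau$ and then continues until all mobile charges are at least $a^{0.95}$ from all sites. By Eq. (10) and the site spacing, the extension takes a time $O(a^{0.95})$.

A window is *crowded* if two mobile charges start within $D$ of each other. In a crowded window all mobile charges form one group. Otherwise each forms its own group, together with any charge that it releases. We declare a *failure*, and stop, if any of the following occurs:

* a pass in a crowded window, or a second pass in an uncrowded window;
* an incomplete encounter;
* a violation of Eq. (10) during a flight, or the spontaneous escape of a resting charge.

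We compare the true dynamics with a reference dynamics in which the groups fly freely and a pass starts the encounter of Sec. III. In the reference dynamics, resting charges within $C\tau$ of a mobile charge feel no Coulomb force except during their own encounter. Up to the stopping time, the time integrals of the squares of the omitted forces are bounded as follows.

1. A mobile charge approaches $\lesssim\tau/a$ sites. Outside an encounter, each contributes $O(R^{-3})$, for a total $\lesssim a^{-0.05}$.
2. Different groups stay $D/2$ apart and contribute $O(\tau D^{-4})$.
3. Distant resting charges and periodic corrections exert forces $\lesssim a^{-2}$. These act on $\lesssim(\tau/a)^2$ charges and contribute $\lesssim a^{-1.35}$.

By Girsanov's theorem [15], the logarithm of the likelihood ratio of the two stopped processes is a martingale minus half its quadratic variation. That variation is the sum of these integrals divided by $2T$, which is $\lesssim a^{-0.05}$. Every event in the window therefore has the same probability in both dynamics, up to a factor $1+o(1)$ and a negligible additive error.

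Consider an uncrowded window in the reference dynamics. The mobile charges are independent until their first passes, and Eq. (11) applies again to the group leaving an encounter. The expected number of pairs of passes is thus $\lesssim a^{-0.5}=o(\tau/a^2)$. Before any pass can occur, the occupants have relaxed to their stationary distributions, up to a negligible error.

For a single free charge and a site with $|y|\le C\sqrt x$, the offset $y_0$ has probability density

$$[1+o(1)]\,\sqrt{\frac{F}{4\pi Tx}}\ e^{-Fy^2/4Tx},$$

uniformly for $|y_0|<R$ and up to a negligible error. We sum this over the sites of one class with $x\le F\tau[1+o(1)]$.

Sites with $x<a^{1.5}$ contribute $\lesssim a^{-0.475}=o(\tau/a^2)$. We tile the remaining region with rectangles of size $a^{1.4}\times a^{0.7}$. On each rectangle the Gaussian is constant up to a factor $1+o(1)$, and the area term dominates in Eq. (5). Since the Gaussian integrates to one over $y$, the sum is $n_cF\tau+o(\tau/a^2)$.

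Integrating the outcome of the encounter over $y_0$ gives, uniformly in the past,

$$P(\text{flip in the class})=mFn_c\sigma\tau+o(\tau/a^2),\qquad P(\text{failure})=o(\tau/a^2),\tag{12}$$

where $\sigma$ is $c_k$ or $s_k$ as appropriate.

*Crowded windows are rare.* We apply Eq. (9) with $\lambda=a$ to all mobile charges in the true dynamics, over the $O(a^{0.45})$ windows that make up a time $O(a^2)$. The function $M_a$ is $O(a)$. It changes by $O(a)$ at each flip and by $O(R)$ in any other encounter, and there is at most one encounter per window. The forces from resting charges change it by a total $\lesssim a/R$.

For $r_{ij}<a/4$, the term $2T/r_{ij}$ absorbs $C/(ar_{ij})$. The remaining negative drift integrates to $O(a)$. Therefore

$$E\int\sum_{r_{ij}<a/4}\frac{dt}{r_{ij}}\lesssim a,$$

where the integral runs over the times between encounters.

A crowded window that runs to its end contributes at least $\tau/2D$ to this integral. The expected number of crowded windows is thus $\lesssim aD/\tau=a^{0.23}$, a vanishing fraction of all windows. By Eq. (11), the probability that any of them contains a pass is $\lesssim a^{-0.02}$.

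The errors in Eq. (12) also sum to $o(1)$ over all windows. With probability tending to one, the sequence of flips can therefore be coupled to the process of Eq. (2), with timing errors $o(a^2)$. That process does not explode, so the bound on the number of flips can be removed. Summing Eq. (10) over windows gives the stated displacement. This completes the proof of the main result.

## V. Conduction and Switching

All rates in Eq. (2) contain the same factor $m$. We remove it by using as a clock the transported charge per unit width,

$$\theta=\frac{F}{L^2}\int m\,dt.$$

*On this clock the sites are independent two-state processes.* Site $k$ fills at rate $c_k$ and empties at rate $s_k$, and the flow ends if $m$ reaches zero. We define $\gamma_k=c_k+s_k$ and $p_k=c_k/\gamma_k$, with $c_k=s_k=p_k=0$ when $F_k<F$. Angular brackets denote averages over sites.

We take geometry A and let $N_p\to\infty$ at fixed $\nu$, starting with a positive fraction of mobile charges. For initial occupations $\eta^0$, the law of large numbers gives

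$$\frac m{N_p}\to\mu(\theta)=\nu-\big\langle p+(\eta^0-p)e^{-\gamma\theta}\big\rangle,\qquad\frac{d\theta}{dt}=\frac{F\mu}{a^2}.\tag{13}$$

The mean velocity per charge is $V=F\mu/\nu$. A flowing steady state exists exactly when $\nu>\langle p\rangle$, and it has

$$V=F\left(1-\frac{\langle p\rangle}{\nu}\right).\tag{14}$$

For identical sites of strength $F_p$ there are three regimes. Below $F_p/2$ we have $p=1$, so only charges in excess of the number of sites can flow steadily. Between $F_p/2$ and $F_p$ we have $p=2r_p/(2r_p+s)$. Above $F_p$ the response is $V=F$.

For $\nu<1$ the threshold $F_c$ therefore lies between $F_p/2$ and $F_p$. As $r_p\to0$ at fixed $\nu$, it tends to $F_p/2$. Interactions thus halve the single particle threshold, even at arbitrarily low density.

The dependence on filling is resolved by letting $r_p\to0$ at fixed $\xi=2r_p/\nu$. This gives

$$V=F\left[1-\frac{\xi}{s_0(F,F_p)}\right]\quad(F_c<F<F_p),\qquad s_0(F_c,F_p)=\xi.\tag{15}$$

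Since $\partial s_0/\partial F>0$, the threshold is unique and decreases from $F_p$ to $F_p/2$ as the filling grows. The onset is $V\propto(F-F_c)^\beta$ with $\beta=1$. By Eq. (8), $F-V\propto(F_p-F)^{1/2}$ just below $F_p$. The nonlinear regime therefore ends in a cusp followed by linear conduction, which is the two step form reported in Refs. [2,6].

Switching arises when the sites differ. A small number of mobile charges added to a pinned state multiplies on average if

$$\Lambda=\frac{\langle\eta^0s\rangle}{\langle(1-\eta^0)c\rangle}>1.\tag{16}$$

For identical sites this is equivalent to $\nu>p$, but in general the two conditions differ.

Suppose that a fraction $\nu$ of the sites have strength $F_2$ and are occupied, while the others have a slightly smaller strength $F_1$ and are empty. In the limit used for Eq. (15), the pinned state becomes unstable when $s_0(F,F_2)=\xi$. The subsequent flow does not stop. Indeed, $\mu$ starts with positive slope, has a positive limit, and, being a constant plus two exponentials, has at most one extremum.

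The velocity therefore jumps from zero to

$$\Delta V=F\left[1-\frac{s_0(F,F_2)}{s_0(F,F_1)}\right]>0.$$

When the drive is lowered, steady flow persists down to the smaller force at which $s_0(F,F_1)=\xi$. This gives an explicit hysteresis loop.

## VI. Noise Spectrum

In the flowing steady state, site $k$ has covariance $p_k(1-p_k)e^{-\gamma_k|\theta|}$. As $N_p\to\infty$ the clock becomes deterministic, $\theta=Jt$, where $J=\nu V/a^2$ is the current density. By the central limit theorem for sums of independent finite Markov chains [16], the velocity fluctuations are Gaussian to leading order in $1/N$, with covariance

$$\frac{F^2}{\nu N}\big\langle p(1-p)e^{-\gamma J|t|}\big\rangle .$$

The Fourier transform is the two-sided spectrum

$$S(\omega)=\frac{2F^2J}{\nu N}\left\langle\frac{p\,s}{\gamma^2J^2+\omega^2}\right\rangle.\tag{17}$$

For identical sites this is a Lorentzian with an $\omega^{-2}$ tail and a corner frequency $\gamma J$. At fixed $\omega$ it satisfies $S\le F^2p(1-p)/(\nu N\omega)$, with equality when $\gamma J=\omega$.

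Along the curve of Eq. (15), the low frequency power first grows in proportion to $V$, peaks just above threshold, and then falls as $1/V$. At this order it vanishes above $F_p$. The noise is thus confined between the two thresholds, as is the noise peak observed in Ref. [2].

## VII. Distributed Pinning Strength

For any finite set of strengths, the limit $r_p\to0$ at fixed $\nu$ gives $p_k=1$ for $F_k>2F$ and $p_k=0$ otherwise. We then let the strengths approach a continuous probability density $g$ of bounded support. Writing $G(F')=\int_{F'}^\infty g$, Eq. (14) becomes

$$V=F\left[1-\frac{G(2F)}\nu\right],\qquad G(2F_c)=\nu.\tag{18}$$

Only sites with $F<F_k<2F$ contribute to Eq. (17). For these, $p_ks_k/2r_p\to1$ and $\gamma_k\to s_0$. To leading order in $r_p$,

$$S(\omega)=\frac{4r_pF^2J}{\nu N}\int_F^{2F}\frac{g(F')\,dF'}{J^2s_0(F,F')^2+\omega^2}.$$

Suppose that $g(2F)>0$. As $\omega\to0$, the integral is dominated by $F'$ near $2F$, where $s_0$ vanishes linearly. Inserting Eq. (8) gives

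$$S(\omega)\simeq\frac{\sqrt2\,\pi\,r_pF^{7/2}g(2F)}{\nu N}\ \frac1\omega.\tag{19}$$

The spectrum is therefore $1/f$, crossing over to $1/f^2$ at high frequency. At finite $r_p$ it is white for $\omega\ll2r_pJ$, because every contributing site has $\gamma_k\ge2r_p$.

It is known that a flat distribution of release rates near zero produces $1/f$ noise. Kononovicius and Kaulakys [17] obtain such a distribution from thermal activation and a Boltzmann distribution of trap depths. Here it follows from the linear onset of the collision cross section, for any continuous $g$ with $g(2F)>0$.

## VIII. Avalanches

We now take geometry B and add one mobile charge to a pinned state. By Eq. (2), $m$ is a linear birth and death process. Each flip is a release with probability $\Lambda/(1+\Lambda)$ and a capture otherwise.

An avalanche that releases $j$ charges is a walk of $m$ from one to zero with $j$ upward and $j+1$ downward steps. Such first passage walks are counted by the Catalan numbers, which gives the classical branching law [18]

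$$P(j)=\frac1{j+1}\binom{2j}{j}\frac{\Lambda^j}{(1+\Lambda)^{2j+1}}\simeq\frac{j^{-3/2}e^{-j/j_c}}{\sqrt\pi\,(1+\Lambda)},\qquad\frac1{j_c}=\ln\frac{(1+\Lambda)^2}{4\Lambda}.\tag{20}$$

The cutoff diverges as $4/(1-\Lambda)^2$. For $\Lambda>1$, the limiting avalanche continues forever with probability $1-1/\Lambda$. For identical sites,

$$\Lambda=\frac{\nu s}{2r_p(1-\nu)},$$

so runaway in a large sample begins exactly at the conduction threshold found in geometry A.

The total displacement is a sum of $2j+1$ independent exponential distances of equal mean, so it has the same exponent $3/2$. The avalanches are also quasi-one-dimensional. Their length is of order $a^2$, while Eq. (10) bounds their width by $O(a^{0.45}\sqrt\tau)=O(a^{1.225})$.

Reference [6] likewise found chainlike avalanches. Its exponent of $1.6$ was obtained by defining the size through the velocity, so it does not measure precisely the same quantity as Eq. (20).

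## IX. Discussion

The simulations of Ref. [6] are not dilute. At $F_p=0.5$, their site spacing $a=2$ equals the distance of closest approach in Eq. (6), so only a qualitative comparison is possible. Disordered flow there begins at drives of $0.44$, $0.34$ and $0.25$ for $\nu=0.2$, $0.4$ and $0.6$. These values decrease across the predicted interval from $F_p$ to $F_p/2$. The value $0.175$ at $\nu=1$ lies below this interval, outside the range of the dilute theory.

Our limit does not describe the stable filaments of Ref. [6], with their narrow band noise and negative differential conductivity, or the moving smectic. We have proved the steady state formulas only when the dilute limit precedes the limit of many charges. Extending them to a finite density of mobile charges in geometry B remains open. At fixed $a$, correlations could also change the exponents in a narrow region around threshold.

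Several predictions can be tested without fitting. For identical sites and $\nu<1$, the two thresholds differ by at most a factor of two. The corner frequency of the noise is then $2r_pJ/p$, with $p=\nu(1-V/F)$ read from the conduction curve. For distributed strengths, the conduction curve determines $g$ through Eq. (18), and this fixes the $1/f$ amplitude in Eq. (19).

## X. Summary

We have proved that a dilute driven Wigner glass reduces to pinning sites that fill and empty independently when time is measured by the transported charge. Release by collision begins at half the pinning force, with the cross section of Eq. (3) for small sites. The resulting process gives the threshold as a function of filling, the velocity-force curve and its cusp, hysteretic switching, and the noise spectrum, including a $1/f$ regime of known amplitude. In large samples it gives the stability threshold of the pinned state and an avalanche size distribution with exponent $3/2$.
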